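\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The Lines on an Arbitrary Smooth Tropical Cubic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical cubic surfaces, tropical lines, lifting problem}

\begin{document}

\begin{abstract}
We classify the tropical lines on all smooth tropical surfaces of degree at least three, with no generality assumption. Each connected component of the space of lines is a point, a half-line, a quadrant or a comb-shaped tree. On a cubic surface there are exactly $27$ components, plus one for each dual tetrahedron of a certain shape, and there are at most two such tetrahedra. Hence a smooth tropical cubic surface contains either exactly $27$ lines or infinitely many. We determine which of these lines lift to algebraic surfaces, in every characteristic. Finally, we answer a question of Panizzut and Vigeland by exhibiting a triangulation all of whose dual surfaces contain exactly $27$ lines.
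\end{abstract}

\maketitle

\section{Introduction}

The theorem of Cayley and Salmon, that a cubic surface contains $27$ lines, holds for every smooth surface and not just for a general one. Its literal tropical translation is false. Vigeland \cite{Vi} found smooth tropical surfaces of every degree with infinitely many tropical lines. He then conjectured that on any smooth tropical cubic surface the isolated lines and the families add up to $27$, see \cite[Section 1]{PV}. This was disproved by Hampe and Joswig \cite{HJ}, whose surface has $26$ isolated lines and three families.

Panizzut and Vigeland \cite[Theorem 1]{PV} showed that a non-degenerate line on a \emph{general} smooth tropical cubic surface is in one of ten combinatorial positions, called motifs. Eight of them, 3A--3H, belong to isolated lines, and two, 3I and 3J, belong to families. Joswig, Panizzut and Sturmfels \cite{JPS} computed the occurrences of these motifs in all regular unimodular triangulations. The classification leaves out the special surfaces, and it does not say how many lines there are.

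In this paper we remove the generality assumption and we count the lines. For a tropical surface $X$, let $\FF(X)$ be the set of tropical lines contained in $X$, degenerate or not, as a subspace of the tropical Grassmannian.

\begin{theorem}\label{thm:shape}
Let $X$ be any smooth tropical surface of degree $d\geq 3$. Then $\FF(X)$ has finitely many connected components. Each of them is a point, a closed half-line (a \emph{tail}), a closed \emph{quadrant}, or a compact arc with at least $2$ and at most $d+2$ tails attached (a \emph{comb}).
\end{theorem}

These families are described explicitly in Section \ref{sec:families}. We identify lattice points of $3\Delta_3$ with cubic monomials, and call a tetrahedron \emph{exceptional} if, up to permuting the variables, it is
\[
\{x_0^3,\ x_0^2x_1,\ x_1x_2x_3,\ x_2^2x_3\}.
\]
Each exceptional tetrahedron in the triangulation dual to $X$ gives rise to one tail, which we also call exceptional. These tails are the only reason why Vigeland's conjecture fails.

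\begin{theorem}\label{thm:cubic}
Let $X$ be any smooth tropical cubic surface, and let $\varepsilon$ be the number of exceptional tetrahedra in its dual triangulation.
\begin{enumerate}[a)]
\item A line on $X$ is isolated if and only if it has one of the motifs \emph{3A}--\emph{3H}.
\item The space $\FF(X)$ has exactly $27+\varepsilon$ connected components. We have $\varepsilon\leq 2$, and the values $0$, $1$ and $2$ all occur.
\item The surface $X$ contains either exactly $27$ tropical lines or infinitely many.
\end{enumerate}
\end{theorem}

The count comes with a complete solution of the lifting problem. Let $K$ be an algebraically closed valued field with value group $\rr$, of any characteristic and residue characteristic. A \emph{lift} of $X$ is a cubic surface over $K$ which tropicalizes to $X$. A line $L\sub X$ \emph{lifts} if it is the tropicalization of a line on some lift of $X$.

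\begin{theorem}\label{thm:lift}
Let $X$ be any smooth tropical cubic surface.
\begin{enumerate}[a)]
\item If $S$ is a lift of $X$ whose lines avoid the six coordinate lines, then tropicalization is a bijection from the $27$ lines of $S$ to the non-exceptional components of $\FF(X)$.
\item Every line on $X$ outside the tails of motif \emph{3I} and \emph{3J} lifts.
\item No member of an exceptional tail lifts. Every other tail of motif \emph{3I} or \emph{3J} has a list $N$ of numbers, given in Definition \ref{def:list}, such that the member with bounded edge of length $\mu$ lifts if and only if the minimum of $\mu$ and the entries of $N$ is attained at least twice.
\end{enumerate}
\end{theorem}

The lifting problem for motif 3I was solved over the complex numbers by Bogart and Katz \cite{BK} and Brugall\'e and Shaw \cite{BS}. Geiger \cite{Ge} showed that exceptional tails never lift, and that the other non-degenerate lines of motif 3I do not lift in residue characteristic different from two. She asked whether all members of the non-exceptional 3I families lift in residue characteristic two, and whether all members of a 3J family lift. Part c) answers both questions negatively. The injectivity in part a) agrees with a conjecture of Panizzut, Sert\"oz and Sturmfels \cite[Conjecture 4.1]{PSS}, for which Shaw has announced a proof in the complex case. In a different tropical model, embedded in $\mathbb{TP}^{44}$, Cueto and Deopurkar \cite{CD} obtain exactly $27$ lines.

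Finally, we answer the question that closes \cite{PV}.

\begin{theorem}\label{thm:question}
There is a regular unimodular triangulation of $3\Delta_3$ such that every tropical surface dual to it contains exactly $27$ tropical lines.
\end{theorem}

Our proofs do not use the classification in \cite{PV}, and they can be checked by hand.

\section{Tropical surfaces and tropical lines}

We follow \cite{MS} and write $\rr^3=\rr^4/\rr(1,1,1,1)$. The image of $e_i$ is $\omega_i$. For $I\sub\{0,1,2,3\}$ and $a\in\zz^4$ we put $\omega_I=\sum_{i\in I}\omega_i$ and $a_I=\sum_{i\in I}a_i$. The letters $i,j,k,l$ stand for the four indices in some order. Lattice points of $d\Delta_3$ are identified with monomials of degree $d$ in $x_0,\dots,x_3$. The facet $\{a_i=0\}$ is $F_i$, and $F_{ij}=F_i\cap F_j$.

Given a tropical polynomial $h(p)=\min_{a\in d\Delta_3}(c_a+a\cdot p)$, let $\sigma(p)$ be the set of lattice points attaining the minimum at $p$. The surface $X$ is $\{p:|\sigma(p)|\geq2\}$. We always assume that $X$ is \emph{smooth}: the sets $\sigma(p)$ are the simplices of a unimodular triangulation. Thus the edge vectors of $\sigma(p)$ at one vertex extend to a basis of the lattice $\{a\in\zz^4:\sum a_i=0\}$.

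A \emph{corner edge} is an edge of the triangulation contained in some $F_{ij}$, and its closed dual cell is a \emph{corner cell} for $F_{ij}$. Such a cell is stable under adding positive multiples of $\omega_i$ and $\omega_j$. The $d$ corner cells for $F_{ij}$ lie in distinct planes $p_k-p_l=\text{const}$.

A tropical line of type $01|23$ has a vertex $v$ with rays $\omega_0,\omega_1$, a vertex $w=v+\lambda(\omega_2+\omega_3)$ with rays $\omega_2,\omega_3$, and a bounded edge $[v,w]$ of length $\lambda>0$. The other two types are obtained by permuting indices. For $\lambda=0$ we get a \emph{degenerate} line. The word \emph{edge} includes the rays.

\section{Motifs of tropical lines}

Let $L\sub X$ and $p\in L$. The components of $L\setminus\{p\}$ partition the four ends of $L$ into blocks $I$, and $L$ leaves $p$ in the directions $\omega_I$. Let $n_I(p)$ be the minimum of $a_I$ on $\sigma(p)$, and $\sigma_I(p)$ the face where it is attained. Then $\sigma(p+s\omega_I)=\sigma_I(p)$ for small $s>0$, so
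\begin{equation}\label{eq:twice}
|\sigma_I(p)|\geq 2\quad\text{for every block } I.
\end{equation}
The \emph{mass} of $p$ is the non-negative integer $m(p)=d-\sum_I n_I(p)$.

The next proposition lists all local positions. Part a) is \cite[Lemma 6.2]{Vi}. Trivalent fans as in b) were studied in \cite{BK,BS}, and tetrahedra as in c) in \cite[Section 5]{Vi}.

\begin{proposition}\label{prop:local}
Write $\sigma=\sigma(p)$, $m=m(p)$ and $n_I=n_I(p)$.
\begin{enumerate}[a)]
\item Suppose $p$ is not a vertex of $L$. Then either $m=0$ and $\sigma$ is constant along $L$ near $p$, or $m=1$ and the two faces $\sigma_I(p)$ are opposite edges of a tetrahedron. In the second case we say that $L$ \emph{trespasses} at $p$.
\item Suppose $p$ is trivalent, with rays $\omega_i,\omega_j$. Regard $\pi(a)=(a_i-n_i,\,a_j-n_j,\,a_k+a_l-n_{kl})$ as a monomial of degree $m$ in three variables. If these are called $x,y,z$ in a suitable order, the multiset $\pi(\sigma)$ is one of
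\[
V_0:\{1,1\},\quad V_1:\{x,y,z\},\quad V_1':\{x,y,z,z\},\quad V_m:\{x^m,y^m,x^rz^{m-r},y^sz^{m-s}\}.
\]
In type $V_0$ the simplex $\sigma$ is an edge parallel to $e_k-e_l$. In the last type $0<r,s<m$, and $m,m-r,m-s$ are pairwise coprime.
\item Suppose $p$ is four-valent. Then $\sigma=x_0^{n_0}\cdots x_3^{n_3}\cdot\tau$, where up to permuting variables either $m=1$ and $\tau$ is $\{x_0,x_1,x_2\}$ or $\{x_0,x_1,x_2,x_3\}$, or $m\geq2$ and $\tau$ is one of
\[
\{x_0^m,\ x_0^{m-1}x_1,\ x_1^{*}x_2^rx_3^s,\ x_2^{*}x_3^{*}\},\qquad
\{x_0^*x_1^*,\ x_1^*x_2^*,\ x_2^*x_3^*,\ x_3^*x_0^*\}.
\]
Here the stars are positive exponents, $r,s\geq0$, and the exponent matrix has determinant $\pm m$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) By \eqref{eq:twice}, both the minimum and the maximum of $a_I$ on $\sigma$ are attained twice. If they differ, then $\sigma$ is a tetrahedron, and they differ by one because $\sigma$ is unimodular.

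b) The fibres of $\pi$ are parallel to $e_k-e_l$, which settles the case $m=0$. Let $m\geq1$. By \eqref{eq:twice}, each variable is missing from at least two members of $\pi(\sigma)$. If $x^m,y^m,z^m$ all occur, two edge vectors of $\sigma$ at one vertex are congruent modulo $m$ to multiples of $e_k-e_l$. Then $m=1$, and we get $V_1$ or $V_1'$. Otherwise assume that $z^m$ does not occur. Then
\[
\pi(\sigma)=\{x^{r'}z^{m-r'},\ x^rz^{m-r},\ y^{s'}z^{m-s'},\ y^sz^{m-s}\}
\]
with $r'\geq r\geq1$ and $s'\geq s\geq1$, and at least two of these four numbers equal $m$. Since $\sigma$ is a unimodular tetrahedron, $\pi(\sigma)$ affinely generates the lattice of its plane. In particular, the exponents of each variable have greatest common divisor one. This rules out $r=m$ and $s=m$, so $r'=s'=m$, and it gives the coprimality.

c) Each variable is missing from at least two monomials of $\tau$, so the case $m=1$ is clear. Let $m\geq2$. As edges are primitive, $\tau$ has at most one pure power. Its exponent matrix therefore has at least $2|\tau|-1$ and at most $4(|\tau|-2)$ non-zero entries. Hence $|\tau|=4$, each variable occurs at most twice, and the determinant is $\pm m$.

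If there is no pure power, each row and column has exactly two non-zero entries. Two blocks of size two would make the determinant divisible by $m^2$, so $\tau$ has the second form.

Suppose $x_0^m\in\tau$. By unimodularity $x_0$ divides another monomial $B$. Deleting $x_0^m$ and $x_0$ leaves a $3\times3$ matrix of determinant $\pm1$. If the row of $B$ had more than one non-zero entry there, every row and column would have exactly two, and the determinant would be, up to sign, a sum of two positive integers. So this row has a single non-zero entry, which must be $1$. Thus $B=x_0^{m-1}x_1$, say. One of the two remaining monomials does not involve $x_1$. The other one does, for otherwise $m$ would divide $1$.
\end{proof}

\begin{remark}\label{rem:along}
If $\sigma_I(p)$ is a triangle, the corresponding edge of $L$ runs inside an edge of $X$, and by a) it does not trespass. At a trivalent vertex this happens only in type $V_1'$, for the two edges belonging to the variables $x$ and $y$.
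\end{remark}

\begin{lemma}\label{lem:mass}
The number $n_I(p)$ is the total mass of the component of $L\setminus\{p\}$ with ends $I$. The total mass of $L$ is $d$.
\end{lemma}

\begin{proof}
Far out on the ray $\omega_i$ we have $n_i=0$. Let $q$ be the first vertex or trespass point after $p$ in the direction $\omega_I$. Between $p$ and $q$ the function $a_I$ equals $n_I(p)$ on all of $\sigma$, so $n_{I^c}(q)=d-n_I(p)$. Therefore $n_I(p)=m(q)+\sum_{J\sub I}n_J(q)$, summed over blocks at $q$, and we conclude by induction.
\end{proof}

The \emph{motif} of $L$ records its type and the sequence of simplices $\sigma(p)$ along each edge. There are finitely many motifs on $X$. In the notation of \cite{PV}, a vertex of type $V_0$ has no decoration, type $V_1$ is a bar, and all other trivalent vertices and all trespass points are dots.

\section{Families of lines}\label{sec:families}

In this section $d\geq3$. A vertex of $L$ is \emph{free} if it has type $V_0$ and its two rays do not trespass. Its simplex is then a corner edge.

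\begin{lemma}\label{lem:rigid}
If two distinct lines on $X$ have the same motif, then one of the following holds.
\begin{enumerate}[i)]
\item Both vertices are free, and the two bounded edges span the same straight line.
\item One vertex is free, and the other vertex is common to the two lines.
\item One of the rays trespasses $d-1$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
The two lines pass through the same vertices of $X$. Suppose they are degenerate. Their vertex cannot be a vertex of $X$, so we may assume $\tau=\{x_0,x_1,x_2\}$. It then lies on an edge of $X$ parallel to $\omega_3$. The ray $\omega_3$ does not trespass, so another ray does, and this determines the vertex. Hence the lines are non-degenerate, say of type $01|23$.

The function $p_3-p_2$ is constant on the three edges at $v$. Its value is determined by the motif, unless $v$ has type $V_1$ and none of these edges trespasses. In that case we call $v$ \emph{sliding}. Note also that a vertex $v$ of type $V_1$ is determined by this value. Indeed, a vector $u$ with $u_2=u_3$ is a linear function of $\pi(a)$, so it is orthogonal to the triangle $\sigma(v)$ only if it is zero in $\rr^3$. The same statements hold for $w$ and $p_1-p_0$.

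If no vertex is sliding, the motif determines the straight line through $v$ and $w$. It then determines each vertex that is not free, since such a vertex is a vertex of $X$, or has type $V_1$, or has a trespassing ray. This gives i) or ii).

Suppose $v$ is sliding. Then $w$ and its rays carry mass $d-1\geq2$. Since $w$ determines $v$, the motif does not determine $w$. Hence $w$ is not a vertex of $X$. If it had type $V_1$, one of its rays would trespass and determine it. So $w$ has type $V_0$, and only one of its rays trespasses. This is iii).
\end{proof}

\subsection*{Tails and quadrants}
A line $L\sub X$ is \emph{$ij$-loose} if its rays $\omega_i$ and $\omega_j$ start at a common vertex lying in a corner cell for $F_{ij}$. We may translate these two rays arbitrarily far in the direction $\omega_i+\omega_j$, keeping the other two fixed, and the line stays on $X$. We may translate them backwards until their vertex reaches the boundary of the cell or the line becomes degenerate. The closed half-line in $\FF(X)$ obtained in this way is a \emph{tail}, and its endpoint is its \emph{base}. All members other than the base have a free vertex.

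By Proposition \ref{prop:local}, Remark \ref{rem:along} and Lemma \ref{lem:mass}, a trivalent vertex is loose exactly when it is free, or has type $V_1'$ with $z$ belonging to the bounded edge.

If both vertices of a non-degenerate line are loose, they can be moved independently, because corner cells for $F_{ij}$ and for $F_{kl}$ are disjoint. The resulting product of two half-lines is a \emph{quadrant}, and its corner is its \emph{base}.

\subsection*{Combs}
Suppose $X$ contains a ray of direction $\omega_0$ that trespasses $d-1$ times. Let $V$ be the trespass point nearest to its origin. Just before $V$, the ray lies in a $2$-cell $\Pi$ whose dual edge has $a_0=d-1$. We may assume that this edge is $x_0^{d-1}\{x_2,x_3\}$.

On $\Pi$ we use the coordinates $(p_0-p_2,\,p_1-p_2)$, so that $\omega_0=(1,0)$, $\omega_1=(0,1)$ and $\omega_2+\omega_3=(-1,-1)$. A side of $\Pi$ is dual to a triangle with a third vertex $a$, and its inner normal is $(a_0-d+1,\,a_1)$. The only normal with positive first coordinate is $(1,0)$, which comes from $x_0^d$. Thus $\Pi$ is unbounded upwards, has a vertical left side, and is bounded below by the graph of a non-decreasing convex function. By unimodularity the normals at $V$ are $(-1,1)$ and either $(-1,0)$ or $(-1,2)$. After possibly exchanging $x_2$ and $x_3$,
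\begin{equation}\label{eq:V}
\sigma(V)=x_0^{d-2}\{x_0x_2,\ x_0x_3,\ x_1x_2,\ q\},\qquad q\in\{x_2^2,\ x_2x_3,\ x_3^2,\ x_1^2\}.
\end{equation}
The horizontal chord from $V$ crosses the interior of $\Pi$, so it ends at an interior point $V'$ of the left side.

For $v\in[V,V']$ let $w(v)$ be the last point of $\Pi$ on $v+\rr_{\geq0}(-1,-1)$. It lies on a side whose normal has positive coordinate sum, which means $a\in F_{23}$. So $\sigma(w(v))$ has two points in $F_2$ and two in $F_3$, and the line $L_v$ with vertices $v$ and $w(v)$ lies on $X$. The arc $\{L_v\}$ is the \emph{spine}. The \emph{comb} is the union of the spine and all tails meeting it, and $L_V$ is its \emph{base}. If $q=x_1^2$, the base is degenerate. Otherwise its bounded edge is the side of $\Pi$ with normal $(-1,1)$.

\begin{lemma}\label{lem:comb}
The comb consists of $L_V$ and of all lines on $X$ whose ray $\omega_0$ contains $V$ in its interior. The line $L_V$ is not loose, and the spine meets between $2$ and $d+2$ tails. On every member of the comb, $\omega_0$ is the only trespassing ray.
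\end{lemma}

\begin{proof}
By \eqref{eq:V}, neither $\sigma(V)$ nor $\sigma(w(V))$ contains a corner edge that would make $L_V$ loose. For $v$ strictly between $V$ and $V'$, the line $L_v$ is loose exactly when $\sigma(w(v))$ contains one of the $d$ edges in $F_{23}$. The line $L_{V'}$ is degenerate with simplex $x_0^{d-1}\{x_0,x_2,x_3\}$, so it is the base of exactly two tails. None of these tails moves the ray $\omega_0$.

Conversely, let the ray $\omega_0$ of $L\sub X$ contain $V$ in its interior. It starts at a point $v$ of the chord, since the chord cannot be prolonged in $X$ beyond $V'$. The rest of $L$ has mass one. If $v\neq V'$, then $v$ has type $V_0$ and $L$ has type $01|23$. Its second vertex cannot be interior to $\Pi$, whose dual edge is not parallel to $e_0-e_1$. So either $L=L_v$, or $L$ trespasses at $w(v)$ and has a free vertex, in which case it lies on a tail with base $L_v$. If $v=V'$, then $v$ has mass one, so $L$ is $L_{V'}$ or lies on a tail with this base.

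In all these cases the whole mass is accounted for outside the rays $\omega_1,\omega_2,\omega_3$. The same is true for $L_V$, which has mass $2$ at its vertices and $d-2\geq1$ on the ray $\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
By a \emph{family} we mean a comb, a quadrant, or a tail contained in neither. Families are closed and connected. By Lemmas \ref{lem:rigid} and \ref{lem:comb}, there are finitely many of them, and only finitely many lines lie outside them. It remains to see that distinct families are disjoint.

A quadrant is determined by any of its members, and it contains every tail that meets it. By Lemma \ref{lem:comb} the same holds for a comb, because a tail never moves a trespassing ray. Members of a quadrant have no trespassing ray, so they lie in no comb.

Finally, let $L$ lie on two different tails. If $L$ is non-degenerate, it lies in a quadrant. If it is degenerate, its simplex contains two corner edges. For $m\geq2$, the set $\tau$ in Proposition \ref{prop:local}\,c) has at most one pair of monomials involving only two variables. So $m=1$, and the common factor is $x_i^{d-1}$ for some $i$. The ray $\omega_i$ then trespasses $d-1$ times, and $L$ lies in a comb.
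\end{proof}

\begin{remark}
Combs and quadrants do occur on cubic surfaces. Take the honeycomb surface of \cite[Section 6]{PV} with heights $2a_1^2+2a_2^2+2a_3^2+a_1a_2+2a_1a_3+2a_2a_3$, and put $p_0=0$. It contains the straight line $\{(s,s,-6)\}$, hence a quadrant. The ray from $(-11,-5,-7)$ in direction $\omega_1$ trespasses at $(-8,-5,-7)$ and $(-5,-5,-7)$, which gives a comb. The base of this comb is the line obtained in \cite{PV} when $h_1=0$, where it is mistakenly described as isolated.
\end{remark}

\section{The classification theorem}

From now on $d=3$. We write cubic monomials as words, so that $002$ stands for $x_0^2x_2$. For $m=2$ and $m=3$, the cyclic form in Proposition \ref{prop:local}\,c) has determinant $0$ or $2^j-2^{4-j}$, so it does not occur. The other form gives $\tau=\{x_0^2,x_0x_1,x_1x_2,x_2x_3\}$ for $m=2$. For $m=3$ it gives the exceptional tetrahedron $\{000,001,123,223\}$ and the \emph{chain} $\{000,001,112,223\}$.

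\begin{table}[ht]
\centering
\begin{tabular}{|l|cccccccc|}
\hline
Motif & 3A&3B&3C&3D&3E&3F&3G&3H\\
\hline
Type of $v$ & $V_1$&$V_1$&$V_1$&$V_1$&$V_0$&$V_0$&$V_2$&$V_2$\\
Trespassing rays at $v$ &1&0&0&1&2&1&0&0\\
Trespass points on $[v,w]$ &0&1&1&0&0&1&0&0\\
Type of $w$ & $V_1$&$V_1$&$V_0$&$V_0$&$V_1$&$V_0$&$V_0$&$V_1$\\
Trespassing rays at $w$ &0&0&1&1&0&1&1&0\\
\hline
\end{tabular}
\medskip
\caption{The motifs 3A--3H of \cite{PV}. No edge trespasses twice.}\label{tab:motifs}
\end{table}

\begin{proof}[Proof of Theorem \ref{thm:cubic}\,a)]
By Section \ref{sec:families}, a line is isolated exactly when it is neither loose nor in a comb. A line that is loose or in a comb has one of four features: it is degenerate, it has a free vertex, it has a vertex of type $V_1'$, or it has a doubly trespassing ray.

Consider a line with none of these features. Each vertex together with its rays has mass at least one, and the total mass is three. Distributing the mass gives exactly the columns of Table \ref{tab:motifs}. So it suffices to show that degenerate lines, and lines with a vertex of type $V_1'$, are not isolated.

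Let $L$ be degenerate. If $m=1$, Remark \ref{rem:along} forces $\tau=\{x_0,x_1,x_2\}$ and $n_3=0$. The quadratic common factor involves at most two of $x_0,x_1,x_2$, so $L$ is loose. If $m=2$, the simplex is $x_i\{x_0^2,x_0x_1,x_1x_2,x_2x_3\}$, and $i\neq3$ by the same remark. For $i=0,1$ the line is loose. For $i=2$ the simplex is a permutation of \eqref{eq:V} with $q=x_1^2$. The ray $\omega_2$ can then be prolonged through the vertex, and $L$ is the base of a comb. If $m=3$, the line is loose.

Suppose $L$ has a vertex of type $V_1'$ that is not loose. Then the bounded edge runs inside an edge of $X$, so both vertices have type $V_1'$. The remaining unit of mass is a trespass point on a ray, say the ray $\omega_0$ at $v$. This ray belongs to the variable $z$. Hence $\sigma(v)$ has two points with $a_0=1$ and two with $a_0=2$, and the prolonged ray trespasses again at $v$. The bounded edge of $L$ is a side of $\Pi$, so $L$ is the base of a comb.
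\end{proof}

The same case analysis lists the tails that are components of $\FF(X)$. Up to a permutation of the coordinates, the base of such a tail is $23$-loose and is one of the following.
\begin{enumerate}[(B1)]
\item A non-degenerate line with $w$ of type $V_1'$ and $v$ of type $V_0$, $V_1$ or $V_2$, on which no edge trespasses twice.
\item A degenerate line with simplex $\{001,011,012\}$.
\item A degenerate line with simplex $\{000,001,012,023\}$ or $\{011,001,002,023\}$.
\item A degenerate line whose simplex is the chain.
\item A degenerate line whose simplex is exceptional.
\end{enumerate}
The tails of \emph{motif 3I} are those with base (B4) or (B5). The tails of \emph{motif 3J} are those with base (B2) whose rays $\omega_0$ and $\omega_1$ end in the same $2$-cell, necessarily a corner cell for $F_{01}$. Every exceptional tetrahedron gives exactly one component, with base (B5).

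\section{Counting and lifting the lines}

Let $\OO$ be the valuation ring of $K$ and $\Bbbk$ its residue field, and fix a splitting $r\mapsto t^r$ of the valuation. A lift of $X$ is a surface $S=\{f=0\}$ with $f=\sum f_ax^a$ and $\val f_a=c_a$. Let $u_a\in\Bbbk^*$ be the residue of $t^{-c_a}f_a$, and put $f_p=\sum_{a\in\sigma(p)}u_ax^a$. We solve the initial equations of a line and then apply Hensel's lemma, as Len and Markwig \cite{LM} do for bitangents of quartics.

\subsection*{The local equations}
Let $L\sub X$ be degenerate or of type $01|23$. We normalize so that $v=0$, $h(0)=0$ and $w=\lambda(\omega_2+\omega_3)$. We assume:
\begin{itemize}
\item[$(*)$] the ray $\omega_3$ does not trespass, and if $\omega_1$ does, then $\omega_0$ and $\omega_1$ trespass once each.
\end{itemize}
This can be arranged for all isolated lines and all bases of families. For $\xi=(\alpha,\beta,\gamma,\delta)$ let $\ell_\xi$ be the line
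\[
x_1=\alpha x_0+\beta x_2,\qquad x_3=t^\lambda\gamma x_0+\delta x_2 .
\]
It tropicalizes to $L$ exactly when $\alpha,\beta,\gamma,\delta$ and $\alpha\delta-t^\lambda\beta\gamma$ are units.

For $p$ on the path from the end $0$ to the end $2$, the \emph{local equations} at $p$ are the coefficients of the binary form obtained from $f_p$ by the following substitution.
\[
\begin{array}{c|cccccc}
p&\text{ray }\omega_0&v&\text{bounded edge}&w&\text{ray }\omega_2&v=w\\ \hline
x_1&\beta x_2&\alpha x_0+\beta x_2&\alpha x_0&\alpha x_0&\alpha x_0&\alpha x_0+\beta x_2\\
x_3&\delta x_2&\delta x_2&\delta x_2&\gamma x_0+\delta x_2&\gamma x_0&\gamma x_0+\delta x_2
\end{array}
\]
If the ray $\omega_1$ trespasses, we invert $\alpha$ and $\beta$ and add one more local equation, namely $f_p(-\beta/\alpha,0,1,\delta')$ for $p$ far out on this ray. Here $\delta'=\delta$ if $\lambda>0$, and $\delta'=\delta-\beta\gamma/\alpha$ if $\lambda=0$.

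\begin{lemma}\label{lem:four}
There are four (Laurent) polynomials $G_0,\dots,G_3$ in $\xi$, which are $\OO$-linear in the $t^{-c_a}f_a$, such that $\ell_\xi\sub S$ if and only if all $G_j(\xi)$ vanish. Their reductions $\bar G_j$ are local equations, and every local equation is a combination of them with coefficients depending only on $\xi$.
\end{lemma}

\begin{proof}
Write $f|_{\ell_\xi}=g(x_0,x_2)=\sum g_jx_0^jx_2^{3-j}$. Parametrize the path by
\[
p(s)=(s,\ \min(s,0),\ 0,\ \min(s+\lambda,0)).
\]
The form $t^{-h(p(s))}g(t^sx_0,x_2)$ has coefficients in $\OO[\xi]$, and these reduce to the local equations at $p(s)$. The function $h(p(s))$ is concave with extreme slopes $3$ and $0$. Put $\eta_j=\max_s(h(p(s))-js)$ and $G_j=t^{-\eta_j}g_j$. Then the $j$-th local equation at $p(s)$ is $\bar G_j$ if the maximum is attained at $s$, and is zero otherwise.

Suppose $\omega_1$ trespasses. Then $f_v$ is divisible by $x_0x_1$, so the binary form at $v$ is divisible by $x_0(\alpha x_0+\beta x_2)$. Hence $\bar G_1$ is a combination of $\bar G_2$ and $\bar G_3$. We replace $G_1$ by the value of $f$ at the point $(-\beta/\alpha,0,1,\delta-t^\lambda\beta\gamma/\alpha)$ of $\ell_\xi$, divided by $t^\eta$ with $\eta=\min_{a\in F_1}c_a$. This reduces to the additional local equation. When $g_0=g_2=g_3=0$, it vanishes exactly when $g_1$ does.
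\end{proof}

We record the local equations at $v$ and on its edges. Those at $w$ are symmetric, with $(\alpha,\beta,\delta)$ replaced by $(\delta,\gamma,\alpha)$.

\smallskip\noindent
\emph{Trespass point.} We get two binomials in $(\beta,\delta)$ on the ray $\omega_0$, in $(\beta/\alpha,\delta')$ on the ray $\omega_1$, and in $(\alpha,\delta)$ on the bounded edge. The binomial of a segment adjacent to $v$ follows from the equations at $v$. The two binomials belong to opposite edges of a unimodular tetrahedron, so they define one reduced point of $(\Bbbk^*)^2$.

\smallskip\noindent
\emph{Type $V_0$.} We get one binomial of degree one in $\delta$.

\smallskip\noindent
\emph{Type $V_1$, or a loose vertex of type $V_1'$.} We get $A+B\alpha=C+B\beta=0$. Here $A$ and $B$ are monomials in $\delta$, while $C$ is a monomial in type $V_1$ and a binomial in type $V_1'$. The first equation is that of the adjacent segment of the bounded edge.

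\smallskip\noindent
\emph{Type $V_2$.} After setting $x_3=\delta x_2$, the form $f_v$ is a monomial times $Ax^2+By^2+Cxz+Dyz$. Here $(x,y,z)$ is a permutation of $(x_0,x_1,x_2)$, and each coefficient has the form $u_a\delta^{a_3}$. Write the line $x_1=\alpha x_0+\beta x_2$ as $z=\rho x+\rho'y$. The equations are
\[
A+C\rho=B+D\rho'=C\rho'+D\rho=0 .
\]
Eliminating $\rho$ and $\rho'$ leaves $BC^2+AD^2=0$. The combination of the vertices of $\sigma(v)$ given by $BC^2/AD^2$ is a primitive vector in the kernel of $\pi$, so it is $\pm(e_2-e_3)$. The last equation thus has degree one in $\delta$, and we obtain one reduced point $(\alpha,\beta,\delta)\in(\Bbbk^*)^3$.

\subsection*{One line in each component}
Let $\CC$ be a non-exceptional component of $\FF(X)$, and let $L$ be its base or its only member. Define $U\sub\Bbbk^4$ by the non-vanishing of the following polynomial.
\[
\begin{array}{ccccc}
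\text{point}&\text{tail (B1)}&\text{tail (B2)--(B4)}&\text{quadrant}&\text{comb}\\ \hline
\alpha\beta\gamma\delta&\alpha\beta\delta&\alpha\beta\delta(\alpha\delta-\beta\gamma)&\alpha\delta&\beta\delta
\end{array}
\]

\begin{proposition}\label{prop:one}
Every lift $S$ of $X$ contains exactly one line $\ell_\CC=\ell_\xi$ with $\xi\in\OO^4$ reducing to a point of $U$. A line on $S$ that avoids the coordinate lines tropicalizes into $\CC$ if and only if it equals $\ell_\CC$.
\end{proposition}

\begin{proof}
We show that the local equations define one reduced point of $U$. The Jacobian matrix of the four $\bar G_j$ is then invertible there, and the first assertion follows from Hensel's lemma.

\emph{Points, and tails with base} (B1). Label the vertices as in Table \ref{tab:motifs} or in (B1). Then $v$ and its three edges carry mass two, and no edge trespasses twice. We claim that they determine $(\alpha,\beta,\delta)\in(\Bbbk^*)^3$. For type $V_2$ this was shown above. For type $V_1$, the trespass point determines $\delta$ and one of $\alpha,\beta$, and the remaining equation at $v$ determines the other. For type $V_0$, the vertex determines $\delta$, and the two trespass points determine two of $\alpha$, $\beta$ and $\beta/\alpha$.

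One equation at $w$ is that of the adjacent segment of the bounded edge, and it is already satisfied. Exactly one equation is left. It comes from $w$ or from the trespass point on $\omega_2$, and it determines $\gamma$. Moreover $\gamma\neq0$ unless $w$ has type $V_1'$.

\emph{Quadrants.} The trespass point on the bounded edge determines $(\alpha,\delta)$. The two loose vertices then determine $\beta$ and $\gamma$.

\emph{Base} (B2). The vertex gives $u_{001}+u_{011}\alpha=u_{012}+u_{011}\beta=0$. The trespass points on $\omega_0$ and $\omega_1$ then determine $\delta\neq0$ and $\delta'\neq0$, and hence $\gamma$.

\emph{Base} (B3). The trespass point on $\omega_0$ determines $(\beta,\delta)$, and this accounts for the coefficient of $x_0x_2^2$ at $v$. The coefficient of $x_0^3$ is $u_{000}+u_{001}\alpha$ or $\alpha(u_{001}+u_{011}\alpha)$, which determines $\alpha\neq0$. The coefficient of $x_0^2x_2$ is $u_{023}\gamma$ plus terms without $\gamma$.

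\emph{Base} (B4). The equations are
\begin{equation}\label{eq:chain}
u_{000}+u_{001}\alpha=u_{001}\beta+u_{112}\alpha^2=u_{112}\beta^2+u_{223}\delta=2u_{112}\alpha\beta+u_{223}\gamma=0,
\end{equation}
and they determine $\alpha,\beta,\delta,\gamma$ in turn.

\emph{Combs.} The trespass point on $\omega_0$ determines $(\beta,\delta)$. If $\lambda>0$, then $\sigma(w)=\{002,003,012,a\}$ with $a\in F_{23}$, and the remaining equations are
\[
u_{002}+u_{003}\delta+u_{012}\alpha=u_{003}\gamma+u_a\alpha^{a_1}=0.
\]
If $\lambda=0$, then $\sigma(v)=\{002,003,012,011\}$ and $u_{012}+u_{011}\beta=0$, so the remaining equations are
\[
u_{002}+u_{003}\delta-u_{012}\alpha=u_{003}\gamma+u_{011}\alpha^2=0.
\]
In both cases they determine $\alpha$ and $\gamma$.

For (B3), for (B4), and for a comb with $\lambda=0$ and $\alpha\neq0$, the solution satisfies $\alpha\delta\neq\beta\gamma$. Otherwise $f_v$ would vanish at $(-\beta,0,\alpha,0)$, where exactly one of its terms is non-zero. This proves the first assertion.

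For points, tails and quadrants the second assertion is immediate, since increasing $\val\gamma$ or $\val\beta$ moves $w$ or $v$ outwards by the same amount.

Let $\CC$ be a comb. If $\ell_\xi$ tropicalizes into $\CC$, its ray $\omega_0$ contains $V=0$, so $\beta$ and $\delta$ are units. The numbers $\val\alpha$ and $\lambda+\val\gamma$ are the values of $p_1-p_0$ and $p_3-p_0$ on its ray $\omega_2$. For $L_V$ these values are $0$ and $\lambda$. They do not decrease along the spine, as $v$ and $w(v)$ never move to the right, and they do not decrease along the tails. Hence $\xi\in\OO^4$ and $\ell_\xi=\ell_\CC$.

Conversely, suppose $\ell_\CC$ avoids the coordinate lines. If $\alpha$ is a unit, the equations above show that $\ell_\CC$ tropicalizes to $L_V$. If not, they show that $\alpha$ and $t^\lambda\gamma$ both have positive valuation. Then $V$ is interior to the ray $\omega_0$, and Lemma \ref{lem:comb} applies.
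\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}\,a) and Theorem \ref{thm:cubic}\,b), c)]
No member of an exceptional tail lifts \cite{BS,Ge}. Here is the short argument. For a lift, the form
\[
x_0^2(u_{000}x_0+u_{001}x_1)+x_2x_3(u_{123}x_1+u_{223}x_2)
\]
would vanish on a line $x_1=\alpha x_0+\beta x_2$, $x_3=\gamma x_0+\delta x_2$ over $\Bbbk$ with $\alpha\delta\neq0$. Then $x_0^2$ would divide the non-zero linear form $u_{123}(\alpha x_0+\beta x_2)+u_{223}x_2$, which is impossible.

Every lift $S$ is smooth. At a singular point, the non-zero terms of $f$ of least valuation would be indexed by a simplex of the triangulation. Their normalized residues $r_a\neq0$ would satisfy $\sum r_a=0$ and $\sum r_aa=0$, contrary to unimodularity. So $S$ contains exactly $27$ lines, see \cite[Chapter 4]{Hu}.

If these lines avoid the coordinate lines, each tropicalizes into a non-exceptional component. By Proposition \ref{prop:one}, each such component is hit exactly once. Such lifts exist: the lifts are Zariski dense among all cubic forms, while the forms vanishing on a line that meets a coordinate line have dimension at most $3+16<20$. Thus there are $27+\varepsilon$ components. If $\FF(X)$ is finite, then $\varepsilon=0$ and there are exactly $27$ lines.

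An exceptional tetrahedron has an edge joining a vertex of $3\Delta_3$ to the centre of the opposite facet. These four segments cross at the barycentre, so all exceptional tetrahedra of one triangulation share this edge, say $\{000,123\}$. Project along it by $a\mapsto(a_1,a_2,a_3)$ modulo $(1,1,1)$, and use the symmetric metric on this plane. The tetrahedra span non-overlapping sectors, and each has the angle between $(1,0,0)$ and $(0,2,1)$, which is $150^\circ$. Hence $\varepsilon\leq2$. Of the six possible sectors, the only one compatible with that of $\{000,001,123,223\}$ is that of $\{000,001,123,233\}$.

The triangulation of Hampe and Joswig, listed in \cite[Section 2]{JPS}, has $\varepsilon=2$. In the labels used there, the exceptional tetrahedra are $\{1,9,11,15\}$ and $\{2,9,11,15\}$. The triangulation of Section \ref{sec:example} has $\varepsilon=0$. For $\varepsilon=1$, take
\[
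c_a=a_0^2+a_1^2+a_2^2+a_3(sa_1+s'a_2)+Ra_3^2
\]
with $s,s'$ generic and $R\gg0$. The subdivision refines the slabs $j\leq a_3\leq j+1$. On each slab it is dual to the overlay of two plane honeycomb curves in general position. All their crossings have multiplicity one, so it is a unimodular triangulation. Changing $(s,s')$ translates the conic at level $a_3=1$. We can therefore make its ray dual to $\{123,223\}$ cross the ray of the cubic dual to $\{000,001\}$. This creates one exceptional tetrahedron, and the only possible second one lies in no slab.
\end{proof}

\subsection*{The members that lift}
For the remaining statements we fix the line and solve for the surface. An acyclicity condition like the one below is used for plane curves in \cite{Su}.

\begin{proof}[Proof of Theorem \ref{thm:lift}\,b)]
Isolated lines lift by Proposition \ref{prop:one}. By the Fundamental Theorem \cite[Theorem 3.2.3]{MS}, the pairs $(c,L)$ that lift form the tropicalization of the incidence variety of cubic forms and lines, which is a closed set. So it suffices to treat a dense subset of each family. We may thus assume that either $w$ is free and $v$ has type $V_0$, $V_1$ or $V_2$, or $L$ lies on a spine with $v$ of type $V_0$ and $w$ of type $V_1$. Condition $(*)$ can be arranged, since two vertices of type $V_0$ are always separated by a trespass point.

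Fix $\xi$ with unit coordinates, and regard the local equations as linear equations in the $u_a$. Let $o$ be the vertex of positive mass, or $o=v$ if there is none. The equations are spanned by four binomials with non-zero coefficients, which we view as the edges of a graph on the lattice points. Those at $o$ form a spanning tree of $\sigma(o)$. Each trespass point adds the edge of the triangulation on its side away from $o$.

If this graph is a forest, the four equations are independent and have a solution with all $u_a\neq0$. That solution lifts to a solution of $G_0=\dots=G_3=0$ over $\OO$, and so $L$ lifts.

On a spine, $\sigma(o)=\{002,003,a\}$, and the two added edges have $a_0=1$ and $a_0=0$. They are disjoint and can meet $\sigma(o)$ only in $a$, so the graph is a forest.

Now let $w$ be free. Along the edge of $L$ leaving $v$ in direction $\omega_I$, the value of $a_I$ drops at each trespass point. The added edges coming from it are therefore disjoint from each other and from $\sigma(v)$. A cycle must be a triangle or a repeated edge.

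A triangle would consist of an edge in $F_0$, an edge in $F_1$ and the corner edge $\sigma(w)\sub F_{23}$. The latter would join $000$ to $111$, which is impossible.

A repeated edge is orthogonal to two of $\omega_0,\omega_1,\omega_2+\omega_3$, so it is parallel to $e_2-e_3$. If $v$ has type $V_0$, it is parallel to $\sigma(v)$ and cannot be opposite to it in a tetrahedron. This would require four trespass points. So $v$ has type $V_1$, and there are two trespass points, on different edges of $L$. Neither is on the bounded edge, because $\sigma(w)$ is parallel to $e_0-e_1$. Hence $L$ has motif 3J.
\end{proof}

\begin{remark}
The tropical incidence variety has dimension $20$, so only finitely many lines lift when $c$ is general. By part b), a general surface has no families other than tails of motif 3I and 3J. Together with Theorem \ref{thm:cubic}\,a), this recovers \cite[Theorem 1]{PV}.
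\end{remark}

\begin{definition}\label{def:list}
Consider a tail with base (B4) or of motif 3J, normalized by $v=0$ and $h(0)=0$.
\begin{itemize}
\item For (B4), the list $N$ consists of the numbers $c_a$ with $a_0=1$, and the numbers $c_a+\val(a_1)$ with $a_0=0<a_1$. Here $a_1$ is regarded as an element of $K$.
\item For 3J, let $\eta$ be the common value of $c$ on the corner edge in whose cell the rays $\omega_0$ and $\omega_1$ end. The list $N$ consists of the numbers $c_a-\eta$, for the twelve points $a$ lying in exactly one of $F_0$ and $F_1$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:lift}\,c)]
Exceptional tails were treated above. In the other cases the length $\mu$ is $\val\gamma$. For (B4) put $E=G_1$, that is,
\[
E=\gamma\sum_{a_0=0}a_3f_a\beta^{a_1}\delta^{a_3-1}
+\sum_{a_0=1}f_a\beta^{a_1}\delta^{a_3}
+\sum_{a_0=0<a_1}a_1f_a\alpha\beta^{a_1-1}\delta^{a_3}.
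\]
The coefficient of $\gamma$ reduces to $u_{223}\neq0$. For 3J put
\[
E=G_1-G_0=t^{-\eta}\bigl(f(-\beta/\alpha,0,1,\delta-\beta\gamma/\alpha)-f(0,\beta,1,\delta)\bigr).
\]
Here $\delta$ and $\delta'$ reduce to the same simple root of one binomial, so $\gamma$ reduces to zero, and the monomials in $F_{01}$ contribute $\gamma$ times a unit. In both cases $E$ is $\gamma$ times a unit, plus one term of valuation $\nu'$ for each entry $\nu'$ of $N$. The stated condition is therefore necessary for $E=0$.

Let $\nu=\min N$. If this minimum is attained once, then only the member with $\mu=\nu$ can lift, and it does by part a).

Suppose it is attained at least twice. All entries are positive, except possibly that of $112$ in (B4). So $\nu>0$, and the minimum is attained at some point $b$ whose coefficient does not occur in $\bar G_0,\bar G_2,\bar G_3$. Fix $\gamma$ with valuation $\mu>\nu$. We solve
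\[
G_0=G_2=G_3=t^{-\nu}E=0
\]
for $\alpha,\beta,\delta$ and $t^{-c_b}f_b$. After reduction, the first three equations determine one reduced point $(\alpha,\beta,\delta)$ of the torus. The fourth expresses a non-zero multiple of $u_b$ as the sum of the other minimal terms. We can choose the other coefficients so that this sum is non-zero, because it is a single term or contains a term whose coefficient is unconstrained. Hensel's lemma now gives a lift. The case $\mu=\nu$ follows by closedness.
\end{proof}

\begin{remark}
For (B4) the entry of $112$ is $\val(2)$. If $\val(2)=0$, only the degenerate member lifts, in agreement with \cite{BS,Ge}. If $\val(2)>0$, and for 3J in every characteristic, all entries of $N$ are positive, so the members with short bounded edge do not lift.
\end{remark}

\section{A triangulation with exactly 27 lines}\label{sec:example}

The point $123$ has lattice distance one from $F_1$, $F_2$ and $F_3$. Coning from it over unimodular triangulations of these facets gives a unimodular triangulation of $3\Delta_3$. On $F_1$ we take the three triangles
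\[
\{000,002,223\},\qquad\{002,022,223\},\qquad\{022,222,223\},
\]
and the six triangles joining $023$ to the cycle $000,\,223,\,233,\,333,\,033,\,003$. We triangulate $F_2$ and $F_3$ by applying the permutation $1\to2\to3\to1$. Let $\mathcal P$ be the resulting triangulation of $3\Delta_3$.

To see that $\mathcal P$ is regular, take heights invariant under this permutation with
\[
c_{000}=c_{023}=c_{223}=0,\quad c_{002}=4,\quad c_{022}=9,\quad c_{222}=15,\quad c_{233}=7.
\]
They are strictly convex across the nine interior edges of $F_1$, and they induce $\mathcal P$ when $c_{123}\ll0$.

\begin{lemma}\label{lem:rays}
Let $X$ be dual to $\mathcal P$, and let $v$ be a vertex of a line on $X$.
\begin{enumerate}[a)]
\item If the ray $\omega_2$ starts at $v$, then $\sigma_2(v)$ lies in $F_2$ or equals $\{123,023\}$ or $\{123,112\}$.
\item If the ray $\omega_3$ starts at $v$, then $\sigma_3(v)$ lies in $F_3$ or equals $\{123,013\}$ or $\{123,223\}$.
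\end{enumerate}
\end{lemma}

\begin{proof}
If the ray $\omega_2$ does not trespass, then $\sigma_2(v)\sub F_2$. Otherwise its outermost trespass point is dual to a tetrahedron with exactly two vertices in $F_2$. This is the cone over a triangle in $F_1$ or $F_3$ with an edge in $F_2$, and the third vertex of such a triangle is $023$ or $112$. Each of these two points has only one neighbour with $a_2=2$, so there is no second trespass point. Part b) follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:question}]
Let $X$ be dual to $\mathcal P$. Every family contains a line with a free vertex. By Theorem \ref{thm:cubic}\,c), it suffices to show that $X$ has no such line.

Suppose $w$ is free, and let $v$ be the other vertex. By symmetry the rays at $v$ are $\omega_0,\omega_2$ or $\omega_2,\omega_3$. By Lemma \ref{lem:rays}\,a),
\begin{equation}\label{eq:need}
\sigma(v)\text{ contains }023,\text{ or }112,\text{ or two points of }F_2.
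\end{equation}
We walk from $w$ to $v$, starting in the cell of the corner edge $e=\sigma(w)$. The simplex $\sigma(v)$ contains the last edge of $\mathcal P$ that we meet.

\emph{The rays are $\omega_0,\omega_2$.} Then $e$ lies on the segment $[000,222]$, and its link is the path $223,123,012$. On this path $a_1+a_3$ takes the values $1,2,1$, so trespassing is impossible. Hence $\sigma(v)\sub e\cup\{223,123,012\}$, which contradicts \eqref{eq:need}.

\emph{The rays are $\omega_2,\omega_3$, and $e=\{222,223\}$.} Each trespass point raises $a_0+a_1$ by one. The only edges we can meet are $e$, $\{022,123\}$ and $\{002,012\}$. Their stars have vertices $000,002,012,022,123,222,223$, which again contradicts \eqref{eq:need}.

\emph{The rays are $\omega_2,\omega_3$, and $e$ is $\{223,233\}$ or $\{233,333\}$.} The only edges we can meet are $e$ and $\{023,123\}$, because the link of the latter has a single point with $a_0+a_1=2$. Their stars do not contain $013$, and they meet $F_3$ only in $000$. By Lemma \ref{lem:rays}\,b) we get $\sigma_3(v)=\{123,223\}$, and so $023\notin\sigma(v)$. Hence the last edge is $e$ and $\sigma(v)=\{223,233,123\}$. This contradicts \eqref{eq:need} once more.
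\end{proof}

\section{Final remarks}

Proposition \ref{prop:local} and Theorem \ref{thm:shape} hold in every degree, whereas our counting and lifting results concern cubic surfaces only. In higher degree the graph in the proof of Theorem \ref{thm:lift}\,b) has more room for cycles, and we have not determined the conditions they impose.

By Theorem \ref{thm:cubic}, a smooth tropical cubic surface has exactly $27$ lines if and only if none of its lines has a free vertex. As Section \ref{sec:example} shows, this can be tested by walking inwards from the $18$ corner edges. It suggests the following question about the database of \cite{JPS}.

\begin{question}
How many regular unimodular triangulations of $3\Delta_3$ have the property stated in Theorem \ref{thm:question}?
\end{question}

\end{document}
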